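\documentclass[aps,prd,amsmath,amssymb,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{bm}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Small mass plunging into a nearly extremal Kerr black hole:\\
A redshift law for the inspiral-merger-ringdown waveforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Teukolsky equation analytically, at leading order in the near-extremal limit, for a small mass that inspirals and plunges in the equatorial plane of a Kerr black hole. For any trajectory in the near-horizon region, geodesic or not, each mode of the waveform factorizes into a power of the particle's redshift factor $z$, a phase, and an integral in which the spin does not appear explicitly. For a prograde quasicircular orbit driven by radiation reaction, we show that this integral is a constant. A single expression, $h_{\ell m}\propto z^{\hh+im}e^{-im\phi_{\rm out}}$, with $\hh$ the conformal weight of the mode and $\phi_{\rm out}$ the particle's outgoing azimuth, then covers the near-horizon inspiral, the transition, the plunge and the ringdown. It needs no matching time and no fitted parameter. From it we obtain the merger amplitude in closed form, a relation between amplitude and frequency that holds at all stages, and input values for effective-one-body models. Finally, we show that the late ringdown of a retrograde plunge obeys the same law. This accounts for the frequency drift that was seen, but not identified, in numerical waveforms with large negative spin.
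\end{abstract}


\maketitle

\section{Introduction}
\label{sec:intro}

The waveforms emitted by a small mass falling into a Kerr black hole (BH) change character when the dimensionless spin $q$ approaches $\pm1$. Taracchini, Buonanno, Khanna and Hughes~\cite{TBKH} computed them numerically for $|q|\leq0.99$ and reported three features. For large positive spins, the amplitude is very flat before it decays, and the $(2,2)$ frequency follows twice the orbital frequency into the ringdown. At $q=0.99$, the ringdown of the $(3,2)$ mode contains only $(2,2,n)$ quasinormal modes (QNMs). For $q=-0.95$ and $-0.99$, the late-time frequency drifts, because of QNMs that they could not identify, and their ringdown model fails.

Since then, the conformal symmetry of the near-horizon region, or throat~\cite{BH}, has been used to treat the prograde problem one stage at a time. References~\cite{PS,GPW} obtained the radiation from circular orbits. Reference~\cite{GHW} used it to evolve the adiabatic inspiral as far as the innermost stable circular orbit (ISCO). References~\cite{HPS1,HPS2} mapped certain plunges to circular orbits, and Comp\`ere, Fransen, Hertog and Long~\cite{CFHL} extended the method to all corotating equatorial geodesics of the throat. The latter is the work closest to ours. These maps apply only to geodesics of the limiting geometry. They do not cover motion under radiation reaction, or the departure from the ISCO, which is driven by the terms that break the symmetry. The trajectory during the transition was studied in Refs.~\cite{CFJ,BGS}. For generic spin, merger waveforms are now computed from numerical Teukolsky solutions or from sums over the singularities of the Green function~\cite{KCP,HKPC,Su,Weller}, but not in closed form.

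As for the ringdown, Ref.~\cite{Yang} showed that the zero-damped overtones of the Green function add up to a transient power law. References~\cite{GZZ,GRZ} found the near-horizon Green function in the time domain, Ref.~\cite{CFHL} summed the overtones for corotating geodesics, and Ref.~\cite{BK} observed the power law in a numerical plunge. Universal properties of plunge ringdowns are also discussed in Ref.~\cite{Univ}.

Here, we go beyond these results in three directions. First, we factorize the waveform of an \emph{arbitrary} equatorial worldline in the throat [Eq.~(\ref{factor})]. Second, we show that for a prograde quasicircular orbit the memory of the past trajectory drops out, leaving
\begin{equation}
h_{\ell m}(u)\simeq A_{\ell m}\,z^{\hh+im}\,e^{-im\phi_{\rm out}}\,,\qquad z\equiv\frac{\dd\tau}{\dd u}\,.
\label{intro}
\end{equation}
Here $\tau$ is the particle's proper time, the right-hand side is evaluated where the particle's retarded time equals $u$, and $A_{\ell m}$ is the same constant that governs circular orbits. To our knowledge, this is the first closed-form Teukolsky waveform for the dominant modes that holds uniformly from a radiation-driven inspiral through the ringdown. Third, we treat retrograde plunges, which are not corotating geodesics of the throat, and derive their frequency drift [Eq.~(\ref{drift})].

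Our reduction of the Teukolsky equation to the throat is a matched asymptotic expansion, as in Refs.~\cite{PS,GPW,HPS1,HPS2,CFHL}. We estimate its error by power counting and do not prove a remainder bound for it. Within the reduced problem, the factorization is exact and the loss of memory is proved. We perform no numerical evolutions.

The plan of the paper is the following. Section~\ref{sec:orbdyn} collects the properties of the trajectory that we need. In Sec.~\ref{sec:Teuk} we solve the Teukolsky equation in the time domain and factorize the waveform. In Sec.~\ref{sec:Flat} we derive Eq.~(\ref{intro}) and its consequences for the merger. Section~\ref{sec:Mix} deals with QNM mixing and retrograde plunges, and Sec.~\ref{sec:EOB} with effective-one-body (EOB) modeling. We conclude in Sec.~\ref{sec:concl}. Appendix~\ref{app} contains the proof of the main estimate.

We set $G=c=M=1$, where $M$ is the BH mass, so that $\mu$ denotes the mass ratio. Unless we say otherwise, $q>0$ and retrograde orbits have negative angular momentum.

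\section{Orbital dynamics in the near-horizon region}
\label{sec:orbdyn}

In this section we introduce three functions along the worldline that will control the waveform, and we show that they are nearly constant for a prograde quasicircular orbit. Let $(t,r,\theta,\phi)$ be Boyer-Lindquist coordinates, and define
\begin{equation}
\epsilon\equiv\sqrt{1-q^2}\ll1\,,\qquad y\equiv r-1\,,\qquad \Delta=y^2-\epsilon^2\,.
\end{equation}
The horizon is at $y=\epsilon$. Its angular velocity is $\Omega_{\rm H}=q/(2r_+)$ and its surface gravity is $\kappa=\epsilon/(2r_+)\simeq\epsilon/2$. With $\varrho\equiv-\epsilon^{-1}\,{\rm arcoth}(y/\epsilon)$, so that $\dd\varrho/\dd y=1/\Delta$, we set
\begin{equation}
r_*=y+\ln\Delta+2\varrho\,,\qquad v=t+r_*\,,\qquad u=t-r_*\,,\qquad \phi_{\rm in}=\phi+q\varrho\,,\qquad \phi_{\rm out}=\phi-q\varrho\,.
\label{coords}
\end{equation}
Both $u$ and $\phi_{\rm out}$ are constant along outgoing principal null rays, and $z=\dd\tau/\dd u$ is the redshift factor along those rays.

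Let $E$ and $L$ be the instantaneous specific energy and angular momentum, and let a dot denote $\dd/\dd\tau$. The radial motion obeys $r^4\dot r^2=P^2-\Delta\NN$, with $P\equiv E(r^2+q^2)-qL$ and $\NN\equiv r^2+(L-qE)^2$~\cite{BPT}. The quantity
\begin{equation}
\nu\equiv\frac{P+r^2\dot r}{\Delta}=\frac{\NN}{P-r^2\dot r}
\label{nu}
\end{equation}
is regular at the future horizon and satisfies $\Delta\nu^2-2r^2\dot r\nu=\NN$. In terms of it,
\begin{subequations}
\label{eom}
\begin{align}
r^2\dot v&=q(L-qE)+(r^2+q^2)\,\nu\,, &
r^2\dot\phi_{\rm in}&=L-qE+q\nu\,,\\
r^2\dot u&=q(L-qE)+(r^2+q^2)\frac{\NN}{\Delta\nu}\,, &
r^2\frac{\dot\nu}{\nu}&=2Er-y\nu-\frac r\nu+\OO(\mu)\,.
\end{align}
\end{subequations}
The last equation follows by differentiating $2P=\Delta\nu+\NN/\nu$. Its $\OO(\mu)$ term is due to radiation reaction. We assume only that this acceleration is $\OO(\mu)$ in the particle's rest frame and varies no faster than the orbit does.

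For any worldline we now define $\VV\equiv\dot v/2$, $\chi\equiv\phi_{\rm in}-v/2$, $\Theta\equiv\chi-\ln\VV$, and
\begin{equation}
b\equiv\frac{\dot\VV}{\VV}+y\VV\,,\qquad N^2\equiv\Delta\VV^2-2\VV\dot y\,,\qquad \Upsilon\equiv-\dot\Theta\,.
\label{inv}
\end{equation}

Let us specialize to a prograde quasicircular orbit with $\mu\lesssim\epsilon$. As in Ref.~\cite{TBKH}, we keep the background fixed.\footnote{This is physically consistent when $\mu\ll\epsilon^2$, since absorption changes $q$ by an amount of order $\mu$ over an inspiral~\cite{GHW}. The derivation itself needs only $\mu\lesssim\epsilon$.} The ISCO is at $y_{\rm I}\simeq2^{1/3}\epsilon^{2/3}$ and the light-ring at $y_{\rm LR}\simeq2\epsilon/\sqrt3$~\cite{BPT}. Our expansion parameter is
\begin{equation}
\eta\equiv\max(y,y_{\rm I})\ll1\,,
\end{equation}
evaluated at the point of emission. On the part of the trajectory where $y\lesssim\eta$ one has~\cite{GHW,CFJ,BGS}
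\begin{equation}
E=\frac{L_*}{2}+\OO(\eta)\,,\qquad L=L_*+\OO(\eta)\,,\qquad P=2Ey+\OO(\eta^2)\,,\qquad 0\leq-\dot y\lesssim\epsilon\,,
\label{qc}
\end{equation}
where $L_*\equiv2/\sqrt3$. Since $y\geq\epsilon$, Eq.~(\ref{nu}) shows that $y\nu$ is bounded above and below. Equations~(\ref{eom}) then give $\VV=\nu[1+\OO(\eta)]$, $\dot\chi=L_*/4-y\VV+\OO(\eta)$, and
\begin{equation}
b=L_*+\OO(\eta)\,,\qquad N=L_*+\OO(\eta)\,,\qquad \Upsilon=\Upsilon_*+\OO(\eta)\,,\qquad z=\tfrac38\Delta\VV\,[1+\OO(\eta)]\,,
\label{crit}
\end{equation}
with $\Upsilon_*\equiv3L_*/4=\sqrt3/2$. These relations hold all the way to the horizon, although the motion is far from circular there.

We also need to know how fast the remainders in Eq.~(\ref{crit}) vary. They are smooth functions of $y$, $1/\nu$, $y\nu$, $E$, $L$ and the acceleration. The relevant proper-time scales are $\eta/\mu$ in the inspiral, $\eta^{-1/2}(\epsilon/\mu)^{1/5}$ in the transition~\cite{OT,CFJ,BGS}, and $\eta^{-1/2}$ in the plunge. None of them is shorter than $\eta^{-1/2}$. The one exception is $y\nu\simeq L_*y/(y+\epsilon)$, which near the horizon varies on the scale $1+\tau_{\rm H}-\tau$, where $\tau_{\rm H}$ is the time of horizon crossing. Thus, at a proper time $\zeta\geq0$ before emission, each remainder $X$ in $b$, $N$ or $\Upsilon$ obeys
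\begin{equation}
\left|\frac{\dd^pX}{\dd\zeta^p}\right|\leq C_p\,\eta\left(\frac{1}{1+\zeta}+\sqrt\eta\right)^{p}\,,\qquad p=0,1,2,\cdots\,.
\label{slow}
\end{equation}
No further information about the radiation reaction will be used to derive Eq.~(\ref{intro}).

\section{Analytical solution of the time-domain Teukolsky equation}
\label{sec:Teuk}

In this section we reduce the waveform to an integral of an elementary kernel along the worldline, and then factorize that integral.

\subsection{Source and matched expansion}

We write the strain at distance $R$ as $(\mu/R)\sum_{\ell m}\int\dd\omega\,H_{\ell m}(\omega)\,{}_{-2}S^{q\omega}_{\ell m}(\theta)\,e^{im\phi-i\omega u}$, and define $h_{\ell m}(u)\equiv\int\dd\omega\,H_{\ell m}e^{-i\omega u}$. We take $m>0$, since negative $m$ follows from equatorial symmetry. Let $R^{\rm in}$ be the radial Teukolsky function of spin weight $-2$ that is ingoing at the horizon, and let $B^{\rm inc}$ be its coefficient of $r^{-1}e^{-i\omega r_*}$ at infinity.

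The point-particle solution is given in Ref.~\cite{ST}. The $nn$, $n\bar m$ and $\bar m\bar m$ components of its source carry two, one and zero powers of $\nu$, respectively. Radial derivatives enter only through $\partial_r-iK/\Delta$, where $K=(r^2+q^2)\omega-qm$. With $R^{\rm in}\equiv e^{i(\omega r_*-mq\varrho)}\tilde R$, the solution therefore reads
\begin{equation}
H_{\ell m}=\frac{1}{B^{\rm inc}}\int\dd\tau\,e^{i\omega v-im\phi_{\rm in}}\left[(c_0\nu^2+c_3\nu)\tilde R+(c_1\nu+c_4)\,\partial_y\tilde R+c_2\,\partial_y^2\tilde R\right].
\label{source}
\end{equation}
The coefficients $c_j$ are smooth functions of $r$, $q$, $E$, $L$ and $\omega\neq0$, with no singularity at $\Delta=0$. We write the square bracket as $\sum_{j=0}^2s_j\VV^{2-j}\partial_y^j\tilde R$. On a prograde quasicircular orbit, $s_j$ differs by a remainder of type (\ref{slow}) from the constant $s_j^*$, which is the value of $c_j$ at $r=q=1$, $\omega=m/2$, $L=2E=L_*$.

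Let $k\equiv\omega-m/2$. For $y,|k|,\epsilon\ll1$ we have $K\simeq2k+my$, and the radial equation becomes
\begin{equation}
\Delta\,\partial_y^2\tilde R+\left[4ik+2(im-1)y\right]\partial_y\tilde R-(\lambda+3im)\tilde R=0\,,
\label{throat}
\end{equation}
where $\lambda$ is Teukolsky's separation constant at $q\omega=m/2$. At large $y$ the solutions behave as $y^{1+\hh-im}$ and $y^{2-\hh-im}$, with the conformal weight
\begin{equation}
\hh=\tfrac12+\sqrt{\lambda+\tfrac94-m^2}\,.
\end{equation}
For $\ell=m$ the root is imaginary, and we write $\hh=1/2-i\delta$ with $\delta>0$. For the $(2,2)$ mode, $\delta\simeq2.05$~\cite{TP}. For the $(2,1)$ and $(3,2)$ modes, $\hh\simeq2.4$ is real. We assume that $2\hh$ is not an integer.

We normalize the ingoing solution by $\tilde R\to y^{1+\hh-im}+\GG(k)\,y^{2-\hh-im}$. For $y\gg|k|,\epsilon$ it continues into $R^{\rm in}=R_1+\GG R_2$, where~\cite{TP,CFHL}
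\begin{equation}
R_1=y^{1+\hh}e^{-imy/2}\,{}_1F_1(\hh+2+im,2\hh,imy)\,,\qquad B_1=\frac{(-im)^{-\hh-2-im}\,\Gamma(2\hh)}{\Gamma(\hh-2-im)}\,.
\end{equation}
Here $B_1$ is the incoming amplitude of $R_1$, and $R_2$ and $B_2$ follow from $\hh\to1-\hh$. Hence
\begin{equation}
B^{\rm inc}=B_1(1+\RR)\,,\qquad \RR\equiv\GG B_2/B_1\,.
\label{Binc}
\end{equation}
The terms that we have dropped have relative size $y$, $k$ or $\epsilon$. They are multiplied by logarithms, because they also shift the exponents at the horizon and in the overlap region.

\subsection{Time-domain kernel}

Let $\alpha\equiv\hh-2+im$, and define, for $T>0$,
\begin{equation}
\psi(T,y)\equiv S^{-2\hh}\,(y-Y)_+^{-\alpha}\,,\qquad S\equiv\frac2\epsilon\sinh\frac{\epsilon T}{2}\,,\qquad Y\equiv\epsilon\coth\frac{\epsilon T}{2}\,,
\label{kernel}
\end{equation}
with $\psi=0$ for $T\leq0$. The distribution $x_+^{-\alpha}$ vanishes for $x<0$ and is defined by analytic continuation in $\alpha$. This is the retarded boundary-to-bulk propagator of the throat, known from Refs.~\cite{GZZ,GRZ}. Since everything below rests on it, we verify that
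\begin{equation}
\tilde R=\frac{1}{n_0}\int\dd T\,e^{2ikT}\psi(T,y)\,,\qquad n_0\equiv2^{1-2\hh}\frac{\Gamma(2\hh-1)\Gamma(1-\alpha)}{\Gamma(2\hh-\alpha)}\,.
\label{FT}
\end{equation}

In the time domain, Eq.~(\ref{throat}) is
\begin{equation}
\Delta\,\partial_y^2\psi-2\,\partial_T\partial_y\psi+2(\alpha+1-\hh)\,y\,\partial_y\psi+\alpha(\alpha+1-2\hh)\,\psi=0\,.
\end{equation}
We have $\partial_TS=YS/2$ and $\partial_TY=-(Y^2-\epsilon^2)/2=-2/S^2$. Using these, the left-hand side equals $\alpha S^{-2\hh}(y-Y)_+^{-\alpha-1}$ times
\begin{equation}
(\alpha+1)(y+Y)-2\hh Y-2(\alpha+1-\hh)y+(\alpha+1-2\hh)(y-Y)=0\,.
\end{equation}
The support of $\psi$ is $T\geq-2\varrho$, which recedes to infinity at the horizon. For large positive ${\rm Im}\,k$ the transform therefore vanishes as $y\to\epsilon$. The exponents of Eq.~(\ref{throat}) at $y=\epsilon$ are $0$ and $2-im-2ik/\epsilon$, so this selects the second one, which is the ingoing solution.

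At large $y$, the region $T\sim1/y$ of the integral has $S\simeq T$ and $Y\simeq2/T$. It yields a Beta integral equal to $n_0\,y^{1+\hh-im}$, which fixes the normalization. The region of finite $T$ yields the other power, with coefficient
\begin{equation}
\GG=\frac1{n_0}\int_0^\infty\dd T\,e^{2ikT}S^{-2\hh}=\frac{\epsilon^{2\hh-1}}{n_0}\,\frac{\Gamma(1-2\hh)\,\Gamma(\hh-2ik/\epsilon)}{\Gamma(1-\hh-2ik/\epsilon)}\,.
\label{G}
\end{equation}
Both integrals are understood by analytic continuation in $\hh$. The poles of $\GG$, at $\omega=m/2-i\kappa(\hh+n)$, are the zero-damped QNMs.

The quantity $\RR$ in Eq.~(\ref{Binc}) describes reflection at the mouth of the throat. For real $\hh$ it vanishes as $(|k|+\epsilon)^{2\hh-1}$. For $\hh=1/2-i\delta$ and real $k$, the identity $|\Gamma(1/2+ix)|^2=\pi/\cosh\pi x$ gives
\begin{equation}
|\RR|=\frac{\cosh\pi(m-\delta)}{\cosh\pi(m+\delta)}\,e^{-\pi\delta}\sqrt{\frac{\cosh\pi(\delta-2k/\epsilon)}{\cosh\pi(\delta+2k/\epsilon)}}\leq\frac{\cosh\pi(m-\delta)}{\cosh\pi(m+\delta)}\,.
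\label{refl}
\end{equation}
This bound does not vanish with $\epsilon$, but it equals $6\times10^{-6}$ for the $(2,2)$ mode. The factor $1/(1+\RR)$ is a linear filter, so it changes the waveform by at most about this fraction in the mean-square norm. We neglect it from now on. Equations~(\ref{source}) and (\ref{FT}) then give
\begin{equation}
h_{\ell m}(u)=\frac{\pi e^{-imu/2}}{n_0B_1}\int\dd\tau\,e^{-im\chi}\sum_{j=0}^2s_j\VV^{2-j}\,\partial_y^j\psi(T,y)\,,\qquad T=\frac{u-v(\tau)}{2}\,.
\label{conv}
\end{equation}

\subsection{Factorization of the waveform}

At fixed $u$, let us introduce two functions along the worldline,
\begin{equation}
w\equiv\VV\,(y-Y)\,,\qquad \vartheta\equiv S/\sqrt\VV\,.
\end{equation}
Since $\dot T=-\VV$, we have $\dot S=-\VV YS/2$ and $\dot Y=\VV(Y^2-\epsilon^2)/2$. From Eq.~(\ref{inv}), $\dot\VV/\VV=b-y\VV$ and $\VV\dot y=(\Delta\VV^2-N^2)/2$. Therefore
\begin{equation}
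\dot w=(b-y\VV)\,w+\tfrac12\VV^2(y^2-Y^2)-\tfrac12N^2\,.
\end{equation}
Because $\VV^2(y^2-Y^2)=w(2y\VV-w)$, both $y$ and $\epsilon$ cancel, and we are left with
\begin{equation}
\dot w=bw-\frac{w^2+N^2}{2}\,,\qquad \frac{\dot\vartheta}{\vartheta}=\frac{w-b}{2}\,.
\label{riccati}
\end{equation}
Wherever $w=0$ we have $\dot w<0$, so $w$ has a single zero. We call it the emission point $\tau_e$. Only $\tau\leq\tau_e$ contributes to Eq.~(\ref{conv}). At $\tau_e$ we have $Y=y$, and hence $S^2=4/\Delta$ and $\vartheta_e^{-2}=\Delta\VV/4$.

Next, since $2+\alpha-\hh=im$, every term in the source carries the same power of $\VV$:
\begin{equation}
\VV^{2-j}\,\partial_y^j\psi=\VV^{im}\,\vartheta^{-2\hh}\,\partial_w^jw_+^{-\alpha}\,.
\end{equation}
The factor $\VV^{im}$ turns $\chi$ into $\Theta$. With $\zeta\equiv\tau_e-\tau$, we obtain
\begin{subequations}
\label{factor}
\begin{align}
h_{\ell m}(u)&=\frac{\pi e^{-imu/2}}{n_0B_1}\left[\left(\frac{\Delta\VV}{4}\right)^{\hh}e^{-im\Theta}\right]_{\tau_e}\II(\tau_e)\,,\\
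\II&\equiv\int_0^\infty\dd\zeta\,\left(\frac{\vartheta_e}{\vartheta}\right)^{2\hh}e^{-im\int_0^\zeta\Upsilon\,\dd\zeta'}\sum_{j=0}^2s_j\,\partial_w^jw_+^{-\alpha}\,.
\label{Idef}
\end{align}
\end{subequations}
This is an exact rewriting of Eq.~(\ref{conv}) for any timelike worldline. By Eq.~(\ref{riccati}), $\II$ depends only on the histories of $b$, $N$, $\Upsilon$ and $s_j$. The spin and the distance from the horizon appear explicitly only in the prefactor. The underlying reason is the conformal covariance that Ref.~\cite{HPS1} exploited for geodesics. The use of proper time as a reparametrized boundary time is also familiar from nearly-AdS$_2$ gravity~\cite{MSY}.

\section{Simplicity of inspiral-merger-ringdown waveforms for large positive spins}
\label{sec:Flat}

In this section we evaluate Eq.~(\ref{factor}) on a prograde quasicircular orbit and describe the resulting waveform.

\subsection{The redshift law}

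Suppose first that the remainders in $b$, $N$, $\Upsilon$ and $s_j$ vanish. With $x\equiv L_*\zeta/2$, the solution of Eq.~(\ref{riccati}) is $w=L_*x/(1+x)$ and $\vartheta/\vartheta_e=1+x$, while $\Upsilon_*\zeta=3x/2$. The integral (\ref{Idef}) is then independent of $\tau_e$ and equals
\begin{equation}
\II_*=\frac{2\,\Gamma(1-\alpha)}{L_*}\sum_{j=0}^2s_j^*\,L_*^{-\alpha-j}\,U\!\left(1-\alpha-j,\,2-2\hh,\,\tfrac{3}{2}im\right),
\label{Istar}
\end{equation}
where $U$ is Tricomi's function. This case contains the circular orbits and the critical geodesics solved in Refs.~\cite{PS,HPS1,HPS2,CFHL}.

The true orbit is not close to any one of those geodesics over its whole history. Moreover, for $\ell=m$ the integrand in Eq.~(\ref{Idef}) falls off only as $1/\zeta$, so the smallness of the remainders is not enough by itself. What removes the memory is the phase, which keeps turning at the rate $m\Upsilon_*$ in proper time. In Appendix~\ref{app} we prove that Eq.~(\ref{slow}) implies
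\begin{equation}
\II(\tau_e)=\II_*+\OO(\eta)\,,
\label{local}
\end{equation}
uniformly in the emission point, up to the horizon.

In that proof the source is switched on smoothly during the inspiral, at a radius $y$ equal to a few times $\eta$. The result does not depend on how this is done, to all orders in $\eta$. The part of the source that is left out is a slowly evolving circular orbit that is smoothly switched off. By the usual stationary-phase argument, its radiation arrives at the corresponding, earlier, retarded times. Because $m\Omega\neq m/2$ along it, what remains afterwards is smaller than any power of the adiabatic parameter $\mu/\eta\lesssim\sqrt\eta$.

It remains to express the prefactor through $z$ and $\phi_{\rm out}$. The emission point satisfies $u=v-4\varrho$, which by Eq.~(\ref{coords}) differs from the particle's retarded time by $2(y+\ln\Delta)$. The square bracket in Eq.~(\ref{factor}) has a logarithmic $u$-derivative of order $\eta$. We may thus evaluate it at the point where $t-r_*=u$, at a relative cost $\OO(\eta\ln z)$. At that point Eq.~(\ref{coords}) gives
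\begin{equation}
\phi_{\rm out}-\frac u2=\chi+\ln\Delta+y+2(1-q)\varrho=\Theta+\ln(\Delta\VV)+\OO(\eta\ln z)\,.
\end{equation}
Using $\Delta\VV\simeq8z/3$, we arrive at our main result,
\begin{equation}
\boxed{\;h_{\ell m}(u)=A_{\ell m}\,z^{\hh+im}\,e^{-im\phi_{\rm out}}\left[1+\OO(\eta\ln z)\right]\;}\qquad
A_{\ell m}=\frac{\pi\,\II_*}{n_0B_1}\left(\frac23\right)^{\hh}\left(\frac83\right)^{im}.
\label{law}
\end{equation}
The waveform varies, relative to $e^{-imu/2}$, on timescales no shorter than $1/\eta$. Hence $|k|\lesssim\eta$, and the error of the matched expansion is of the same order as the one displayed. The formula remains useful for many $e$-folds of the ringdown, as long as $|\ln z|\ll1/\eta$ and the power-law tail is negligible.

The constant $A_{\ell m}$ depends on neither $\mu$ nor $\epsilon$. It can equally be read off from the near-horizon circular-orbit amplitudes of Refs.~\cite{PS,GPW}. The orbital phase enters Eq.~(\ref{law}) through the actual trajectory, so the approximation does not accumulate a phase error over the long inspiral.

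Two limits provide checks. On a circular orbit $z=\sqrt3\,y/4$, and we recover the scaling $|h_{mm}|\propto y^{1/2}$ of Refs.~\cite{PS,GPW,GHW}. Near the horizon $z\propto e^{-\kappa u}$, and $\phi_{\rm out}-\Omega_{\rm H}u$ tends to a constant. The complex frequency then tends to $m\Omega_{\rm H}+\kappa(m-\delta)-i\kappa/2$, which is the fundamental zero-damped QNM~\cite{Yang}. The exponent of $z$ is the conformal weight and not an integer. The horizon modes of Ref.~\cite{MB} are therefore absent, in agreement with Refs.~\cite{Kubota,DRK}.

\subsection{Amplitude and frequency of the $\ell=m$ modes}

For $\ell=m$, Eq.~(\ref{law}) says that the amplitude is the square root of the redshift factor, $|h_{mm}|=|A_{mm}|\sqrt z$. The frequency $\omega_{mm}\equiv-{\rm Im}\,(\partial_uh_{mm}/h_{mm})$ of the leading-order waveform is
\begin{equation}
\omega_{mm}=m\frac{\dd\phi_{\rm out}}{\dd u}+(\delta-m)\frac{\dd\ln z}{\dd u}\,.
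\end{equation}
For the $(2,2)$ mode $\delta-m\simeq0.05$. The frequency thus follows twice the particle's azimuthal rate even in the ringdown, in line with what Ref.~\cite{TBKH} observed.

We can also eliminate the trajectory. Since $h_{mm}\propto e^{-imu/2}z^\hh e^{-im\Theta}$ and $\dd\Theta/\dd u\simeq-\Upsilon_*z$, we find
\begin{equation}
\omega_{mm}=\frac m2-\frac{\sqrt3\,m}{2}\left|\frac{h_{mm}}{A_{mm}}\right|^2+2\delta\,\frac{\dd\ln|h_{mm}|}{\dd u}\,.
\label{ampfreq}
\end{equation}
This relation involves only the waveform. It is the same at every stage, and it contains neither the mass ratio nor the spin.

For $\mu\ll\epsilon$ the merger amplitude is elementary. The plunge then follows the ISCO geodesic, $\dot r^2=(1-E^2)(r_{\rm I}/r-1)^3$~\cite{Mummery}. In the throat this gives $-\dot y\simeq L_*\epsilon\,(1-y/y_{\rm I})^{3/2}$. Together with Eq.~(\ref{qc}), it implies $P-r^2\dot r=L_*(y+\epsilon)[1+\OO(\epsilon^{1/3})]$, so that
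\begin{equation}
z=\frac{\sqrt3}{4}\,(y-\epsilon)\left[1+\OO(\epsilon^{1/3})\right].
\label{zplunge}
\end{equation}
Let us set $y-\epsilon=(y_{\rm I}-\epsilon)\,{\rm sech}^2\xi$. Then $\dd\xi/\dd u=z\dot\xi\simeq(\kappa/2)\tanh^2\xi$, and in the limit $\epsilon\to0$ we obtain
\begin{equation}
\frac{|h_{mm}|}{|h_{mm}|_{\rm ISCO}}={\rm sech}\,\xi\,,\qquad \kappa\,(u-u_0)=2\,(\xi-\coth\xi)\,,\qquad 0<\xi<\infty\,,
\label{sech}
\end{equation}
where $u_0$ is a constant. The same curve applies to all $\ell=m$ modes.\footnote{The model of Ref.~\cite{BOB} also has a hyperbolic-secant envelope. Its argument is linear in time, and it has a maximum at a finite time.}

At early times, Eq.~(\ref{sech}) approaches its plateau as $1-2/[\kappa(u_0-u)]^2$. At late times it decays as $e^{-\kappa u/2}$. This is the flat amplitude of Ref.~\cite{TBKH} in closed form. The curve is monotonic, so the plunge produces no peak. The maximum belongs to the inspiral outside the throat, where Ref.~\cite{GHW} found it. The decay is already exponential for $y\ll y_{\rm I}$, well before the light-ring. In particular, the $1/u$ transient found for other plunges~\cite{BK,CFHL} does not occur after a quasicircular inspiral.

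The overtones follow from the region $y\ll y_{\rm I}$. There $-\dot y\simeq L_*\epsilon$ for any $\mu\lesssim\epsilon$, because Eq.~(\ref{qc}) gives $P^2-\Delta\NN=L_*^2\epsilon^2+\OO(\eta^2y)$. Equation~(\ref{zplunge}) still applies, and it becomes $z\simeq\kappa(\tau_{\rm H}-\tau)$. Hence $\tau_{\rm H}-\tau=(1-\sqrt3/2)\,e^{-\kappa(u-u_{\rm LR})}$, where $u_{\rm LR}$ is the retarded time of the light-ring crossing. Since $\Theta\simeq\Theta(\tau_{\rm H})+\Upsilon_*(\tau_{\rm H}-\tau)$, we get
\begin{equation}
h_{mm}\propto e^{-imu/2}\,e^{-\hh\kappa(u-u_{\rm LR})}\exp\!\left[-im\gamma\,e^{-\kappa(u-u_{\rm LR})}\right],\qquad \gamma\equiv\frac{2\sqrt3-3}{4}\simeq0.116\,.
\label{overtones}
\end{equation}
At $u_{\rm LR}$, the $n$th overtone therefore has amplitude $(-im\gamma)^n/n!$ relative to the fundamental mode. This last stretch is the geodesic treated in Ref.~\cite{HPS1}. Equation~(\ref{law}) connects it to the inspiral in both amplitude and phase.

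\section{Quasinormal-mode mixing in nearly extremal ringdown waveforms}
\label{sec:Mix}

We now turn to the two ringdown features of Ref.~\cite{TBKH} mentioned in Sec.~\ref{sec:intro}.

\subsection{$\ell=m$ modes of retrograde plunges}

A retrograde orbit reaches the throat with $P$ of order unity. For the ISCO plunge, $P\to32/(3\sqrt3)$. The particle then crosses the throat in a short proper time, and the argument of Sec.~\ref{sec:Flat} does not apply. Instead, $v$, $\chi$, $\nu$ and $\dot y\neq0$ are smooth functions of $y$ near $y=0$, uniformly in $\epsilon$. Let $v_{\rm H}$ be the advanced time at horizon crossing. The part of the integral (\ref{source}) near the horizon takes the form
\begin{equation}
e^{ikv_{\rm H}}\int_\epsilon\dd y\,\left[f_2\,\partial_y^2\tilde R+f_1\,\partial_y\tilde R+f_0\,\tilde R\right],
\end{equation}
with $f_j$ smooth in $y$ and $k$.

We split the integral at a radius $y_1$ such that $|k|,\epsilon\ll y_1\ll1$. For $y>y_1$ we may use $R^{\rm in}=R_1+\GG R_2$. Both terms give $|\tilde R|\sim y^{3/2}$, so both source integrals converge when extended to $y=0$. We denote the extended integrals over the whole trajectory by $e^{ikv_{\rm H}}J_1$ and $e^{ikv_{\rm H}}J_2$. They are smooth at $k=0$, because the frequency $m\Omega<0$ of the retrograde inspiral is never close to $m/2$.

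For $y<y_1$, the largest term is $f_2(0)\,\partial_y^2\tilde R$. By power counting, the region $y\sim|k|+\epsilon$ could then contribute a correction of order $(|k|+\epsilon)^{1/2}$. However, this term is a total derivative, and $\partial_y\tilde R$ vanishes at the horizon. It integrates to $f_2(0)\,\partial_y\tilde R(y_1)$, which is just what the extension of $J_1+\GG J_2$ to $y=0$ supplies. The other terms carry one more power of $y$, so that region contributes only $\OO[(|k|+\epsilon)^{3/2}]$ to them. Thus, up to relative corrections of first order in $k$ and $\epsilon$, times logarithms,
\begin{equation}
H_{\ell m}\,e^{-ikv_{\rm H}}=\frac{J_1+\GG J_2}{B_1(1+\RR)}=\frac{J_1}{B_1}+\frac{\GG}{1+\RR}\,\frac{J_2-(B_2/B_1)J_1}{B_1}\,.
\end{equation}

The first term is smooth at $k=0$ and does not ring. In the second we neglect $\RR$ in the denominator and invert the transform with Eq.~(\ref{G}). For $\bar u\equiv u-v_{\rm H}\gg1$, this gives
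\begin{equation}
h_{mm}\simeq C_{m}\,e^{-imu/2}\left[\frac{\kappa}{\sinh(\kappa\bar u/2)}\right]^{2\hh},\qquad C_m=\frac{\pi\,[J_2-(B_2/B_1)J_1]}{n_0B_1}\,.
\label{retro}
\end{equation}
The relative error is of order $1/\bar u+\kappa$, times logarithms. The damped QNMs, whose decay rates remain finite as $q\to1$, must be added to this expression.

The time dependence in Eq.~(\ref{retro}) is that of the Green function~\cite{Yang,GZZ,GRZ}. What we have shown is that a source which passes through the throat inherits it, with no correction of order $\sqrt\kappa$. The trajectory enters only through $C_m$ and $v_{\rm H}$. Provided $C_m\neq0$, the overtone amplitudes at $\bar u=0$ are in the fixed ratios $\Gamma(2\hh+n)/[\Gamma(2\hh)\,n!]$. For the $(2,2)$ mode, the first overtone is $|2\hh|\simeq4.2$ times stronger than the fundamental mode at that reference time.

Equation~(\ref{retro}) is again the redshift law. Across the throat $\VV$ and $\Theta$ are nearly constant, and $z\propto\Delta=4/S^2$ at the emission point. Therefore $z^\hh e^{-im\Theta}\propto S^{-2\hh}$, and only the constant differs from the prograde case.

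To compare with Ref.~\cite{TBKH}, we adopt their convention, in which the orbit advances in $+\phi$ and $q<0$. Their $(\ell,m)$ mode contains the complex conjugate of Eq.~(\ref{retro}), whose fundamental frequency they call $-\omega_{\ell-m0}$. Once this component dominates, the mean frequency is
\begin{equation}
\boxed{\;\omega_{\ell m}(u)=-\omega_{\ell-m0}+\frac{2\delta\kappa}{e^{\kappa\bar u}-1}\;}\qquad(\ell=m)\,.
\label{drift}
\end{equation}
It tends to $-\omega_{\ell-m0}$ from above, on the long timescale $1/\kappa$. This is the behavior described in Sec.~V\,A of Ref.~\cite{TBKH} for $q=-0.99$. In the near-extremal limit, the missing QNMs are thus the overtones $(\ell,-m,n)$ with $n\geq1$. Their ringdown model, Eq.~(5) of that paper, keeps only $n=0$ in this family.

\subsection{The $(3,2)$ mode of prograde plunges}

Reference~\cite{TBKH} decomposes the strain in spherical harmonics ${}_{-2}Y_{\ell m}$, and attributes the mixing of different $\ell$ to this choice of basis. Equation~(\ref{law}) makes the effect quantitative. The signal has a narrow bandwidth, so the spherical modes are $h^Y_{\ell m}\simeq\sum_{\ell'}\langle{}_{-2}Y_{\ell m}|{}_{-2}S_{\ell'm}\rangle\,h_{\ell'm}$, with the overlaps evaluated at $q\omega=m/2$. For $m=2$, only $\ell'=2$ has a complex weight~\cite{CFHL}. The spheroidal $(3,2)$ mode is smaller by a factor $z^{\hh_{32}-1/2}\simeq z^{1.9}$, and higher $\ell'$ are smaller still. Hence
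\begin{equation}
\frac{h^Y_{32}}{h^Y_{22}}=\frac{\langle{}_{-2}Y_{32}|{}_{-2}S_{22}\rangle}{\langle{}_{-2}Y_{22}|{}_{-2}S_{22}\rangle}+\OO(\eta\ln z)\,.
\end{equation}
The $(3,2)$ mode is a fixed multiple of the $(2,2)$ mode from the near-horizon inspiral onward. This is consistent with the finding that only $(2,2,n)$ overtones are needed to describe it at $q=0.99$.

\section{Considerations on effective-one-body modeling}
\label{sec:EOB}

In this section we indicate how these results can be used in EOB models. Such models correct a circular-orbit waveform by a phenomenological factor and then attach a ringdown. Both steps rely on input values taken from numerical waveforms, namely the amplitude, its first two derivatives, the frequency and its slope. For large spins and small mass ratios, Ref.~\cite{TBKH} found that the amplitude peak is not a usable reference point, and advocated a point close to the light-ring.

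Equation~(\ref{overtones}) supplies the input values at $u_{\rm LR}$. At leading order in $\epsilon$, and for any $\mu\lesssim\epsilon$, they are
\begin{subequations}
\begin{gather}
|h_{mm}|=|A_{mm}|\sqrt{(1-\sqrt3/2)\,\kappa}\,,\qquad
\frac{\partial_u|h_{mm}|}{|h_{mm}|}=-\frac\kappa2\,,\qquad
\frac{\partial_u^2|h_{mm}|}{|h_{mm}|}=\frac{\kappa^2}{4}\,,\\
\omega_{mm}=\frac m2-\kappa\,(\delta+m\gamma)\,,\qquad
\partial_u\omega_{mm}=m\gamma\kappa^2\,.
\end{gather}
\end{subequations}
They can anchor the large-spin end of fits to numerical data. More directly, Eq.~(\ref{law}) shows that in this limit neither the correction factor nor the attachment is needed, once the waveform is written in terms of $z$ and $\phi_{\rm out}$.

For large negative spins, the $(\ell,-m,0)$ term in the ringdown model should be multiplied by $[1-e^{-\kappa(u-u_1)}]^{-1-2i\delta}$ at late times. This sums the whole tower of overtones at the price of one real parameter, $u_1=v_{\rm H}+\OO(1)$.

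These statements are asymptotic. At $q=0.99$ the ISCO lies at $y_{\rm I}\simeq0.45$, so only qualitative agreement should be expected during the plunge. For circular orbits, the leading-order results are accurate to about $10\%$ at $1-q=10^{-4}$ and $1\%$ at $1-q=10^{-6}$~\cite{GPW,CFHL}. The ringdown is controlled by the smaller parameter $\kappa$. At $q=0.99$, the late-time frequency implied by Eq.~(\ref{law}) is $0.864-0.031i$, to be compared with the tabulated value $0.871-0.029i$~\cite{BCS}.

\section{Conclusions}
\label{sec:concl}

We have derived, at leading order in the near-extremal limit, the Teukolsky waveform of a small mass that inspirals and plunges in the equatorial plane of a Kerr BH. Earlier analytical results described the adiabatic inspiral and the geodesics of the throat separately.

In Sec.~\ref{sec:Teuk}, we have factorized the waveform of an arbitrary worldline in the throat. All of its memory is contained in one integral, governed by a Riccati equation in which neither the spin nor the radius appears.

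In Sec.~\ref{sec:Flat}, we have shown that this integral is constant on a prograde quasicircular orbit, whatever the details of the radiation reaction. The near-horizon inspiral, transition, plunge and ringdown are then given by Eq.~(\ref{law}). The simplicity noticed in Ref.~\cite{TBKH} has a precise meaning in this limit: the dominant amplitudes are proportional to the square root of the redshift factor. The relation (\ref{ampfreq}) and the merger profile (\ref{sech}) follow from this law, and they can be tested without adjusting their shape.

In Secs.~\ref{sec:Mix} and \ref{sec:EOB}, we have traced the frequency drift of retrograde plunges to the zero-damped overtones, explained the content of the $(3,2)$ mode, and given EOB input values in closed form.

Several tasks remain. The formulae should be compared with time-domain evolutions at $1-q\lesssim10^{-4}$. The $\OO(\eta)$ corrections will be needed for quantitative work at $q\simeq0.99$, and a rigorous remainder bound for the matched expansion is still missing. Finally, for inclined orbits we expect a similar factorization in Mino time, with $A_{\ell m}$ replaced by a periodic function of the polar phase. We have not derived that extension.

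\appendix
\section{Loss of memory of the near-horizon waveform}
\label{app}

Here we prove Eq.~(\ref{local}) at fixed $(\ell,m)$, with $m>0$ and ${\rm Re}\,\hh\geq1/2$. A prime denotes $\dd/\dd\zeta$, and all constants are independent of $\eta$, $\epsilon$, $\mu$ and $\tau_e$. Let $\Lambda\equiv c\,\eta^{-1/2}$, where $c$ is a small constant. We make the following assumptions.

\begin{enumerate}
\item The source is multiplied by a smooth window $W(\zeta)$, with $W=1$ for $\zeta\leq2\Lambda$ and $|W^{(p)}|\leq C_p\eta^{p/2}$.
\item The remainders in $b$, $N$, $\Upsilon$ and $s_j$ satisfy Eq.~(\ref{slow}) on the support of $W$, and for a further time $C\eta^{-1/2}$ before it.
\item On the support of $W$, $1/\VV\leq C\eta$ and $\VV\leq C\VV(\tau_e)$.
\item The limit is taken with $\epsilon\geq\eta^{K_0}$ for some fixed $K_0$.
\end{enumerate}

The orbit of Sec.~\ref{sec:orbdyn} satisfies the second assumption, and also the third, because $y\VV$ is bounded above and below and $y$ decreases with time. The fourth holds automatically from the transition onward, where $\eta\sim\epsilon^{2/3}$.

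Let $d\equiv w-b$ and $\hat\vartheta\equiv\vartheta/\vartheta_e$. Equation~(\ref{riccati}) becomes
\begin{equation}
d'=\frac{d^2}{2}-2Q\,,\qquad \hat\vartheta'=-\frac d2\,\hat\vartheta\,,\qquad \hat\vartheta''=Q\hat\vartheta\,,\qquad Q\equiv\frac{b^2-N^2}{4}+\frac{b'}{2}\,,
\label{hill}
\end{equation}
with $d(0)=-b(0)$ and $\hat\vartheta(0)=1$. The function $Q$ obeys the bounds (\ref{slow}). We call $I$ and $I_*$ the integrands of $\II$ and $\II_*$. We split both with a smooth partition of unity, whose three pieces are supported on $\zeta\leq2$, on $1\leq\zeta\leq2\Lambda$, and on $\zeta\geq\Lambda$, and whose $p$th derivatives are $\OO[(1+\zeta)^{-p}]$.

\emph{(i) The interval $\zeta\leq2$.} Solutions of Eq.~(\ref{hill}) depend smoothly on the coefficients, and $w'(0)=N^2/2>0$. Hence $w/\zeta$ is smooth and positive. Both $w/\zeta$ and $\hat\vartheta$ differ from their starred counterparts by $\OO(\eta)$, together with all derivatives. The difference $I-I_*$ is then a sum of the distributions $\zeta_+^{-\alpha-j}$, multiplied by functions that are $\OO(\eta)$ with all derivatives. No exponent $-\alpha-j$ is a negative integer, so these distributions are well defined and of finite order. This interval contributes $\OO(\eta)$.

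\emph{(ii) The interval $1\leq\zeta\leq2\Lambda$.} We use
\begin{equation}
\hat\vartheta(\zeta)=1+\frac{b(0)}{2}\zeta+\int_0^\zeta\dd\zeta'\,(\zeta-\zeta')\,Q(\zeta')\,\hat\vartheta(\zeta')\,.
\end{equation}
Since $\eta\zeta^2\leq4c^2$, iteration shows that $\hat\vartheta/\hat\vartheta_*-1=\OO(\eta\zeta^2)$, which is small for small $c$. In this interval Eq.~(\ref{slow}) gives $Q^{(p)}=\OO(\eta\zeta^{-p})$, so each derivative of that ratio gains a factor $1/\zeta$. It follows that $w-w_*=\OO(\eta\zeta)$, and in particular $w$ stays away from zero. We also have $\int_0^\zeta(\Upsilon-\Upsilon_*)\,\dd\zeta'=\OO(\eta\zeta)$. The derivatives of these two quantities behave in the same way. Including the partition function, we can therefore write $I-I_*=e^{-im\Upsilon_*\zeta}D(\zeta)$, with
\begin{equation}
|D^{(p)}|\leq C_p\,\eta\,\zeta^{2-2{\rm Re}\,\hh-p}\leq C_p\,\eta\,\zeta^{1-p}\,.
\end{equation}
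After three integrations by parts, the contribution is bounded by $C\eta\int_1^\infty\zeta^{-2}\,\dd\zeta=\OO(\eta)$.

\emph{(iii) The interval $\zeta\geq\Lambda$.} We first show that $d=\OO(\sqrt\eta)$. Choose $C_0$ such that $|2Q|\leq C_0\eta$, and let $d_0\equiv2\sqrt{C_0\eta}$. Whenever $|d|\geq d_0$, Eq.~(\ref{hill}) gives $d'\geq d^2/4$. If $d\geq d_0$ at some point, $d$ diverges within a further time $4/d_0$. This is impossible, because $w=\VV(y-Y)$ is finite along the worldline. On the other side, $d$ cannot enter the region $d\leq-d_0$ from above. If it lies there at $\zeta$, it has done so since $\zeta=0$, and then $(-1/d)'\geq1/4$ gives $|d|\leq4/\zeta$. Therefore $|d|\leq\max(d_0,4/\zeta)=\OO(\sqrt\eta)$. Differentiating Eq.~(\ref{hill}) repeatedly, we also find $d^{(p)}=\OO(\eta^{(p+1)/2})$.

Now let $G\equiv\hat\vartheta^{-2\hh}\exp(-im\int_0^\zeta\Upsilon\,\dd\zeta')$. It satisfies $G'=gG$, where $g=\hh d-im\Upsilon$ is bounded away from zero. The $p$th derivatives of $1/g$, and of all the other factors in the integrand, are $\OO(\eta^{p/2})$. We write $G=G'/g$ and integrate by parts $p$ times. The contribution is then at most $C_p\,\eta^{p/2}\int|G|\,\dd\zeta$.

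To bound the last integral, note that $S(T_e)/S(T)\leq e^{-\epsilon(T-T_e)/2}$ for $T\geq T_e$. By the third assumption,
\begin{equation}
|G|=\left[\frac{S(T_e)}{S(T)}\sqrt{\frac{\VV}{\VV(\tau_e)}}\,\right]^{2{\rm Re}\,\hh}\leq Ce^{-\epsilon(T-T_e)/2}\,,\qquad \dd\zeta=\frac{\dd T}{\VV}\leq C\eta\,\dd T\,.
\end{equation}
Thus $\int|G|\,\dd\zeta\leq C\eta/\epsilon\leq C\eta^{1-K_0}$. Since $p$ is arbitrary, the contribution of $I$ is smaller than any power of $\eta$. The same is true of $I_*$, for which each integration by parts gains a factor $1/\zeta$.

Adding the three contributions gives $\II=\II_*+\OO(\eta)$. The window enters only in step (iii), so it has no effect at any order in $\eta$.

\end{document}
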